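\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}

\title{The monotile problem is decidable for solid polyforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No algorithm is known for deciding whether a simply connected polyomino tiles the plane by congruent copies, and the problem is often expected to be undecidable. We prove that it is decidable for a broad class of shapes. Call a polyform $k$-solid if it is covered by $k$ convex sets and fills at least $1/k$ of each. For every $k$, finitely many conditions on the boundary word, in the style of Conway's criterion, characterize the $k$-solid polyforms that tile the plane, periodically or not. They can therefore be recognized in polynomial time. The tiles may be arbitrarily elongated, with arbitrarily many corners and neighbours. The main step is a surgery that takes long rows of neighbours away from the tiles they stand on and glues these rows to one another.
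\end{abstract}

\section{Introduction}

The boundary of a tile can store any amount of information, but that information matters only if other tiles can read it. Berger~\cite{Ber} showed that finite sets of tiles can run arbitrary programs, so that no algorithm decides which sets admit tilings. A result of this kind requires aperiodic examples. For a single topological disk these were missing until Smith, Myers, Kaplan and Goodman-Strauss~\cite{SMKG} found the hat. They asked whether tiling by one polygon is undecidable, and suggested that it is.

Our result points the other way. It shows, among other things, that a polyform shaped like a bar cannot be programmed, however long the bar and however elaborate the bumps along it.

\subsection{The search for a programmable tile}

Ollinger~\cite{Oll} proved undecidability for five polyominoes, Demaine and Langerman~\cite{DL25} for three polygons, and Stade~\cite{Sta} for two. Stade also needs just one tile, a long bar, if arbitrary pairs of its sides may be forbidden to meet. In his construction the long side of a bar is read by the ends of a whole row of other bars.

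With geometry alone, one tile is known to suffice only outside the setting of plane disks. Demaine and Langerman proved undecidability for one connected polycube~\cite{DL26a} and for one disconnected polyomino~\cite{DL26b}, and they single out connected polyominoes as the main remaining case. Likewise, Heesch numbers are unbounded in space~\cite{Bas26} and in the hyperbolic plane~\cite{Mai}, while the record for a Euclidean disk is six~\cite{Bas21}.

The known algorithms all recognize periodic tilings. Tiling by translations is governed by one factorization of the boundary word~\cite{BN}; see also~\cite{Ken,Bha}. Isohedral tiling is governed by a finite list of factorizations, of which Conway's criterion~\cite{Sch} is the best known, and can be tested efficiently~\cite{KV,LW}. Convex polygons that tile do so periodically~\cite{Rao}. The hat shows that a general method cannot rest on periodicity.

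\subsection{Main result}

A polyform $T$ is \emph{$k$-solid} if there are convex bodies $B_1,\dots,B_k$, not necessarily distinct, with
\[
T\subseteq B_1\cup\dots\cup B_k,\qquad \operatorname{area}(T\cap B_j)\ge \operatorname{area}(B_j)/k .
\]
Any polyform that fills $1/k$ of its convex hull is $k$-solid. So is any union of $k$ rectangles, whatever their proportions. Adding arbitrary bumps and dents on the scale of each rectangle's width increases $k$ by a bounded factor, as long as a fixed fraction of each rectangle remains. Every polyform, including the hat, is $k$-solid for some $k$.

A \emph{criterion}, defined precisely below, is a finite system of word equations on the boundary of a tile, with integer unknowns allowed as exponents.

\begin{theorem}\label{thm:main}
Fix a grid and a positive integer $k$. There are a constant $C$ and a finite list of criteria such that the following are equivalent for every $k$-solid polyform $T$ with $p$ grid edges on its boundary.
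\begin{enumerate}
\item[(a)] $T$ admits a tiling of the plane.
\item[(b)] Some packing by $T$ covers a circular disk of radius $Cp^2$.
\item[(c)] $T$ satisfies one of the criteria.
\end{enumerate}
In particular, whether a $k$-solid polyomino, polyiamond, polyhex or polykite tiles the plane is decidable in polynomial time.
\end{theorem}

This falls short of settling the problem for all polyforms, because the list depends on $k$ and the proof does not compute it. It does show that any proof of undecidability for one polyform must use shapes with unbounded $k$. For example, Stade's matching rules cannot be replaced by bumps and dents on a polyform bar.

The proof applies to a limit of hypothetical counterexamples. We close up a large patch into a surface of small genus (Section~\ref{sec:gluings}). Solidity sorts the contacts between tiles into boundedly many levels (Section~\ref{sec:solid}). At each level we show that almost all vertices occupy finitely many positions on the tile, up to sliding along periodic arcs (Section~\ref{sec:parse}). We then remove the long rows of neighbours that would obstruct the same argument at the next level (Section~\ref{sec:cancel}). The finite description that remains is a criterion (Section~\ref{sec:family}).

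Several tools are borrowed. The link between tilings and surfaces of small genus is due to Chazottes, Gambaudo and Gautero~\cite{CGG}. Boundary words and surfaces are used as in~\cite{CL,Cul}. Treating the longest unknown word first is familiar from Makanin's algorithm~\cite{Mak}, and the counting functions of Section~\ref{sec:cancel} are those of Brooks~\cite{Bro}.

\subsection{Terminology}

The \emph{grid} is one of the three regular tilings or the Laves tiling $[3.4.6.4]$. A \emph{polyform} is a closed topological disk made of finitely many cells. A \emph{tile} is an image of $T$ under a symmetry of the grid, and a \emph{packing} is a set of tiles with disjoint interiors. A polyform that tiles by arbitrary congruent copies also has such an aligned tiling~\cite[Appendix~A]{SMKG}; for polyhexes alignment is automatic.

Let $\Lambda$ be the translation lattice of the grid and $m$ its index in the symmetry group. A \emph{letter} is a $\Lambda$-class of directed grid edges, so that paths are labelled by \emph{words}. We write $\ell(u)$ for the length of $u$ and $\bar u$ for the label of the reversed path, and regard words as elements of the free group in which $\bar u=u^{-1}$. The $m$ orientations of $T$ have anticlockwise boundary words $w_1,\dots,w_m$, which are cyclic words of length $p$. Together these orientations contain equally many cells of each $\Lambda$-class. Hence
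\begin{equation}\label{eq:letters}
\text{each letter occurs in $w_1,\dots,w_m$ as often as its reverse.}
\end{equation}

A word is \emph{primitive} if it is not a proper power, and \emph{$c$-periodic} if it is a factor of $\cdots ccc\cdots$. We often use the theorem of Fine and Wilf~\cite{FW}: a word with periods $a$ and $b$ and length at least $a+b$ has period $\gcd(a,b)$.

An \emph{expression} is built from word variables by products, inverses, and powers whose exponents are integer variables. A \emph{criterion} consists of expressions $H_1,\dots,H_m$, finitely many equations between expressions, and finitely many linear equations and parity conditions on the integer variables. We say that $T$ \emph{satisfies} it if there is a solution in the free group such that:
\begin{itemize}
\item each word variable is a factor of some $w_\sigma$ or $\bar w_\sigma$;
\item each integer variable lies in $[-2p,2p]$;
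\item $H_\sigma$ is conjugate to $w_\sigma$ for every $\sigma$.
\end{itemize}
A fixed criterion can be tested in time polynomial in $p$ by trying all values. It is \emph{sufficient} if every polyform satisfying it tiles the plane.

\section{Bars and their tilings}

This section is informal, and the proof does not depend on it.

By Euler's formula, the tiles of a tiling have at most six edges on average. A typical tile therefore shares a large part of its boundary with one neighbour. Two words have only a few long overlaps unless they are periodic. So a long edge either fixes the relative position of two tiles, up to a few choices, or lets them slide along a periodic arc. We would like to set these edges aside and repeat the argument with the longest remaining ones.

A long thin bar shows what can go wrong. Copies of the bar form stacks, and the ends of a stack may stand in a row on the side of a perpendicular bar. The side of that bar is then spelled out by a long sequence of ends. Such a bar has unboundedly many neighbours, and this is how one would hope to read a program.

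However, bars that carry long rows are rare. The long sides of the typical bars are matched with one another, and the rare bars have the same shape. It follows that, apart from periodic arcs, whatever is spelled by one row is spelled backwards by other rows. We can therefore glue the rows directly to each other. The result has cone points, so it is no longer a plane tiling, but it has very few of them per tile. The bars are no longer being read, and the argument can continue with their ends.

\section{Gluings}\label{sec:gluings}

A \emph{gluing} of a finite family of nonempty cyclic words matches each occurrence of a letter with an occurrence of its reverse. Letting each word bound a face produces a closed oriented surface, possibly disconnected. Let $\chi$ be its Euler characteristic.

Suppose we choose pairs of boundary arcs, all with disjoint interiors, such that the two arcs of each pair have reverse labels. Call their letters \emph{inner} and all other letters \emph{outer}. The \emph{trail} of an outer letter goes first to its partner in the gluing. While the current letter is inner, the trail goes to the corresponding letter of the paired arc, and then to that letter's partner. It ends at another outer letter. \emph{Rerouting} means gluing the chosen pairs, and gluing the two ends of every trail.

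\begin{lemma}\label{lem:switch}
(a) Rerouting along $q$ pairs lowers $\chi$ by at most $2q$.

(b) If no face is trivial in the free group, then the cyclic reductions of the faces have a gluing whose Euler characteristic is at least $\chi$.
\end{lemma}

\begin{proof}
Let $\mu$ be the matching, and let $\tau$ send each letter to the next one on its face. Vertices correspond to cycles of $\tau\mu$. Suppose $x,y$ are reverse letters, not matched with each other, with partners $x',y'$. Matching $x$ with $y$ and $x'$ with $y'$ instead multiplies $\tau\mu$ by the transpositions $(x\,y')$ and $(y\,x')$. This lowers $\chi$ by at most $2$, and does not lower it if $x$ and $y'$ lie in one cycle. They do so if $\tau y=x$, or if $\tau y$ is matched with $\tau^{-1}x$.

For (a), make these switches letter by letter along each pair. Only the first switch of a pair can lower $\chi$. For (b), match two consecutive reverse letters with each other, and then delete them. The deletion removes one vertex and one edge.
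\end{proof}

When the faces are boundary words of $T$, we give each the shape of its tile and speak of a \emph{gluing of tiles}. The surface is then a branched cover of $\mathbb R^2/\Lambda$. Its cone angles are $2\pi d_v$ for positive integers $d_v$, and
\begin{equation}\label{eq:RH}
-\chi=\sum_v(d_v-1).
\end{equation}
A \emph{cone point} is a point with $d_v>1$. An \emph{edge} is a maximal pair of boundary arcs glued to each other. The two arcs are its \emph{sides}, and their ends are its four \emph{corners}. No edge is a circle without ends, since \eqref{eq:RH} excludes spherical components. At a corner that is not a cone point the two tile boundaries \emph{diverge}: they continue along different grid edges.

The next lemma is one direction of~\cite[Theorem~1.1]{CGG}, in the form we need.

\begin{lemma}\label{lem:CGG}
Suppose that for every $\varepsilon>0$ there is a gluing of $N\ge1$ tiles with $-\chi\le\varepsilon N$. Then $T$ tiles the plane.
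\end{lemma}

\begin{proof}
By \eqref{eq:RH}, the points within distance $r$ of a cone point have total area at most $2\varepsilon N\pi r^2$. For small $\varepsilon$, some point is not among them. The exponential map at that point is a local isometry on a disk of radius $r$. Pulling back the tiles gives a packing that covers a disk of radius $r-r_0$, where $r_0$ depends only on $T$. As $r$ is arbitrary, the Extension Theorem~\cite[Theorem~3.8.1]{GS} gives a tiling.
\end{proof}

\section{Neighbours of a solid tile}\label{sec:solid}

\subsection{Levels of contact}

Let $T$ be $k$-solid. Every tile carries $k$ convex bodies, and up to translation these come in $mk$ \emph{types}, indexed by an orientation and a number $j\le k$. Put $s=mk+1$.

For $0\le i\le s$, let $\F_i$ consist of the empty word and the words whose path can be covered by $k^i$ sets, each an intersection of translates of bodies of $i$ different types. Each $\F_i$ is closed under reversal and under taking factors. The family $\F_0$ contains all words, and $\F_s$ contains only the empty word.

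\begin{lemma}\label{lem:geom}
There is a constant $K$, depending only on $k$ and the grid, with the following property. Let $X$ be a tile in a packing that covers all points within $3\operatorname{diam}T$ of $X$.
\begin{enumerate}
\item[(a)] $X$ shares at most $K$ edges with any other tile.
\item[(b)] For $i<s$, the vertices of the packing cut any arc of $\partial X$ with label in $\F_i$ into pieces, all but $K$ of which have labels in $\F_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each convex body lies in a rectangle of at most twice its area.

(a) If $X$ and $Y$ share $q$ edges, they enclose at least $q-1$ holes, and each hole contains a tile. The union $X\cup Y$ is covered by $2k$ rectangles of total area at most $4k^2\operatorname{area}T$. So at most $4k^2$ holes lie within the union of the rectangles. Every other hole contains a component of the complement of that union, and there are $O(k^2)$ such components.

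(b) Cover the arc by $k^i$ sets $S$ as in the definition. Call a neighbour \emph{special} if one of its bodies meets some $S$ and has one of the $i$ types defining $S$. The translates of a body $B$ that meet a given translate of $B$ lie in a region of area at most $18\operatorname{area}B$. Each tile carrying such a translate occupies area at least $\operatorname{area}(B)/k$ in that region. Thus there are at most $18ik^{i+1}$ special neighbours, and by (a) they account for boundedly many pieces.

A piece shared with any other neighbour is covered by the nonempty sets $S\cap B$, where $B$ is a body of that neighbour. There are at most $k^{i+1}$ of these, and each involves $i+1$ different types.
\end{proof}

This is our only use of solidity.

\subsection{A limit tile}

From now on we work in an ultrapower~\cite{Gol}. Words, gluings and families of arcs are internal, and may have infinite length or cardinality. ``Finite'' and ``bounded'' refer to standard numbers. We write $x=O(y)$ if $x/y$ is finite, and $x=o(y)$ if $x/y$ is infinitesimal.

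\begin{proposition}\label{prop:main}
Let $T$ be an internal $k$-solid polyform, with $k$ finite. Suppose that a packing by $T$ covers a disk of radius $R$, where $R/p^2$ is infinite. Then $T$ satisfies a standard sufficient criterion.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Enumerate the sufficient criteria. We claim that for some $n$, the theorem holds with $C=n$ and the first $n$ of them. Only (b)$\Rightarrow$(c) can fail. If it fails for every $n$, choose a counterexample $T_n$ for each. Their ultraproduct satisfies a sufficient criterion by Proposition~\ref{prop:main}. By \L o\'s's theorem, infinitely many $T_n$ satisfy that same criterion, a contradiction.
\end{proof}

The rest of the paper proves Proposition~\ref{prop:main}, so fix such a tile $T$. Consider gluings of an infinite number $N$ of tiles, with $N/m$ of each orientation. We equip them with \emph{marks}, which cut the boundaries into \emph{segments} so that each segment is glued to a segment. Every corner is a mark. The gluing is \emph{tame} if the following hold.

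\begin{itemize}
\item[(G1)] $-\chi=o(N)$, and there are $O(N)$ segments.
\item[(G2)] For every set of $o(N)$ tiles, only $o(N)$ segments join tiles of the set to tiles of the set.
\item[(G3)] There are a finite $K$ and $o(N)$ \emph{exceptional} points such that, for $i<s$, the marks cut any arc with label in $\F_i$ and no exceptional point inside it into pieces, all but $K$ of which have labels in $\F_{i+1}$.
\end{itemize}

By \eqref{eq:RH}, a tame gluing has only $o(N)$ corners at cone points.

\begin{lemma}\label{lem:start}
A tame gluing exists.
\end{lemma}

\begin{proof}
Take the tiles that meet the concentric disk of radius $R/2$, and take this collection in all $m$ orientations. Glue letters as they meet in the plane. The fraction of tiles with an unglued letter is $O(p/R)$, so $O(Np^2/R)=o(N)$ letters are left over. By \eqref{eq:letters} we may match these among themselves. Mark the vertices of the packing and the ends of the leftover letters, and declare the latter exceptional.

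Cone points arise only at the ends of leftover letters, where the total angle is $o(N)$. So $-\chi=o(N)$. By planarity and Lemma~\ref{lem:geom}(a), any $n$ tiles share $O(n)$ edges of the packing. This gives (G1) and (G2), and Lemma~\ref{lem:geom}(b) gives (G3).
\end{proof}

\begin{lemma}\label{lem:reroute}
Rerouting a tame gluing along $o(N)$ pairs gives a tame gluing.
\end{lemma}

\begin{proof}
First make the ends of the chosen arcs, and the points glued to them, into exceptional marks. A mark at an end of a letter on a trail \emph{projects} to the corresponding ends of the two outer letters of that trail. It has at most four projections. The new marks are the ends of the chosen arcs and the projections of the old marks. With Lemma~\ref{lem:switch}(a), this gives (G1).

Call a tile \emph{touched} if it has an inner letter. In proving (G2), we may assume that the given set contains all touched tiles. A new segment within the set is either a chosen arc, or ends at the projection of a mark along a trail that stays in the set. That mark ends an old segment within the set. Hence there are $o(N)$ such segments.

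For (G3), add to the exceptional points their projections, and the projections of the ends of old segments joining touched tiles. By (G2) these number $o(N)$. Consider an arc with label in $\F_i$ and no exceptional point inside it. If it is inner, it is a single piece. Otherwise it is outer, and the old marks cut it into pieces, at most $K$ of them outside $\F_{i+1}$.

Let $\beta$ be one of these, and follow the trails of its letters. They run in parallel until they end or reach an inner arc $\beta'$ with an old mark inside it. In the first case $\beta$ is not cut. In the second, no point inside $\beta'$ is an old exceptional point or ends a segment joining touched tiles, since it would project into $\beta$. So all the trails end at the next step, and the new marks cut $\beta$ exactly as the old ones cut $\beta'$. Thus (G3) holds with $K^2$.
\end{proof}

\subsection{Sizes}

The \emph{$i$-size} $|u|_i$ is the largest number of non-overlapping factors of $u$ that are not in $\F_i$. It is invariant under reversal, and
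\[
|u|_i+|v|_i\le|uv|_i\le|u|_i+|v|_i+1 .
\]
We have $|u|_0=0$ and $|u|_s=\ell(u)$. Cutting greedily, a word of $i$-size $q$ is a product of at most $2q+1$ words, each a letter or a member of $\F_i$.

A subset of the tile boundaries is \emph{$i$-negligible} if it is a union of $o(N)$ closed arcs of bounded $i$-size. Points count as arcs.

\begin{lemma}\label{lem:few}
In a tame gluing, let $E$ be $i$-negligible, with $i<s$, and let $t$ be infinite. Only $o(N)$ edges of $(i+1)$-size at least $t$ meet $E$. The sides that meet $E$ and have $(i+1)$-size less than $t$ form $o(N)$ arcs, of total $(i+1)$-size $o(tN)$. If $i+1=s$, only $o(N)$ edges meet $E$ at all.
\end{lemma}

\begin{proof}
Cut $E$ into $o(N)$ arcs, each a letter, or an arc with label in $\F_i$ and no exceptional point inside it. The marks cut these arcs into $O(N)$ pieces, of which $o(N)$ are outside $\F_{i+1}$. This proves the last statement.

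A side of size at least $t$ that meets $E$ contains an end of one of the arcs, or a piece outside $\F_{i+1}$, or at least $t$ pieces. So there are $o(N)+O(N/t)=o(N)$ such sides. The other sides meeting $E$ then form $o(N)$ arcs. These consist of $O(N)$ pieces of size $0$ and $o(N)$ pieces of size less than $t$, so their total size is $O(N)+o(tN)=o(tN)$.
\end{proof}

\section{Parsing the boundary}\label{sec:parse}

A \emph{parsing} of a word is a factorization into finitely many \emph{atoms} and \emph{powers} $c^M$, where the \emph{base} $c$ is primitive and $M\ge2$, together with a parsing of each base. The depth of nesting is finite, but atoms and exponents may be infinite. A parsing thus cuts a word into copies of finitely many atoms. The ends of these copies are its \emph{joints}. A cyclic word is parsed from a chosen starting point.

A \emph{chart} on a gluing consists of finitely many parsed words, including $w_1,\dots,w_m$, and $o(N)$ boundary points called \emph{breaks}. A tile without breaks is identified with its own word $w_\sigma$. Each arc between consecutive breaks is identified with an occurrence of its label in one of the parsed words. The only extra parsed words we shall use have the form $c^{2p}$, where $c$ or $\bar c$ is already a base.

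A boundary point is \emph{$i$-good} if it is not interior to a copy of an atom of infinite $i$-size. We will prove the following for each $i<s$ in turn.

\begin{quote}
$(S_i)$ \ There is a tame gluing with a chart, in which all corners outside some $i$-negligible set are $i$-good.
\end{quote}

For $(S_0)$, use Lemma~\ref{lem:start} and make each $w_\sigma$ a single atom. In this section and the next we fix $i$ and write $|u|=|u|_{i+1}$, calling it simply the size.

\subsection{Two finiteness lemmas}

Fix an infinite number $\lambda$ and a standard $\delta>0$. A word is \emph{long} if its size is at least $\delta\lambda$. A \emph{run} is a long word that is $c$-periodic for some primitive $c$ with $|c|=o(\lambda)$. A \emph{match} between words $U$ and $V$ is a pair of occurrences of one word, in $U$ and in $V$, that cannot be extended at either end.

\begin{lemma}\label{lem:overlap}
Let $U$ and $V$ have size $O(\lambda)$. Then each has finitely many maximal runs, and only finitely many long matches between them are not runs.
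\end{lemma}

\begin{proof}
By the theorem of Fine and Wilf, two maximal runs overlap in less than twice the longer period, hence in size $o(\lambda)$. So there are finitely many.

The long matches that lie in none of the maximal runs of $U$ form an internal set. Suppose it is infinite. Locate each end of a match by the size of the prefix before it. By the pigeonhole principle, there are three matches whose corresponding ends, in both $U$ and $V$, are separated by words of size $o(\lambda)$.

Being distinct and overlapping, the three matches have different offsets. Their common part in $U$ therefore occurs in $V$ at two places that differ by a word of size $o(\lambda)$, and so it is a run. Let $Q$ and $Q'$ be the maximal runs of $U$ and $V$ that contain it and its three images. Each match extends past an end of $Q$, and must align that end with the corresponding end of $Q'$. This allows only two offsets, a contradiction.
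\end{proof}

\begin{lemma}\label{lem:local}
Consider finitely many parsed words.
\begin{enumerate}
\item[(a)] There are finitely many words of size $O(\lambda)$ that between them contain every factor of size at most $2\lambda$ and length at most $p+2$ that is not interior to an atom of size greater than $\lambda$.
\item[(b)] Let $c$ be a base or the reverse of one. Up to shifts along powers that contain them in their interiors, there are finitely many maximal $c$-periodic factors that have length at least $2\ell(c)$ and contain a joint.
\end{enumerate}
\end{lemma}

\begin{proof}
A factor either contains a cut point of the outermost factorization, or is interior to an atom or to a power $d^M$. In the last case it either contains a point between two copies of $d$, or is interior to one copy, where we repeat the argument. So a factor that is not interior to an atom passes, up to shifts, through one of finitely many points of the parsed words, of their bases $d$, or of the words $\cdots ddd\cdots$.

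For (a), take the atoms of size at most $\lambda$, and a window about each of these points. Let the window extend in each direction as far as the bounds on size and length allow. For (b), two maximal $c$-periodic factors overlap in less than $\ell(c)$. So each point lies in at most two of length at least $2\ell(c)$.
\end{proof}

\subsection{Locating the corners}

\begin{proposition}\label{prop:parse}
Assume $(S_i)$. The parsings can be refined so that all corners outside some $i$-negligible set $E$ are $(i+1)$-good. We may take $E$ to contain all breaks and all corners at cone points.
\end{proposition}

\begin{proof}
Begin with an $i$-negligible set $E$ containing the corners that are not $i$-good, the corners at cone points, the breaks and the exceptional points. Add to it every copy, or partial copy, of an atom of finite $i$-size that contains a break or an exceptional point.

Consider the other copies of such atoms that have a corner inside them. Cut each into boundedly many letters and members of $\F_i$, and then cut at the marks. This gives $O(N)$ pieces in all. Call a piece \emph{big} if it is not in $\F_{i+1}$. By (G3), each copy has at most $\nu$ big pieces, for some finite $\nu\ge1$.

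We maintain a finite set of \emph{open} atoms, each with a non-negative integer \emph{rank}, such that:
\begin{quote}
every corner outside $E$ is a joint, or is inside a copy of an open atom that overlaps no more big pieces than the rank of that atom.
\end{quote}
Initially the open atoms are those of finite $i$-size, each of rank $\nu$. If all open atoms have finite size, we are done. Otherwise let $A$ be an open atom of largest size $\lambda$, and put $\delta=1/(2\nu)$. We will replace $A$ by finitely many open atoms of smaller rank. By K\"onig's lemma this can happen only finitely often, which proves the proposition.

\emph{Setting copies aside.} Consider the copies of $A$ that have inside them a corner not in $E$. Set aside those that overlap more than $\sqrt\lambda$ pieces, and those that have inside them a corner of a long edge meeting $E$. By Lemma~\ref{lem:few} these number $o(N)$. We add them to $E$ at the end of the step.

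\emph{Finding a long match.} In a remaining copy, the cuts and the pieces that are not big contribute only $O(\sqrt\lambda)$ to the size. So some big piece meets the copy in a long arc. In particular, if $A$ has rank $0$ then no copy remains, and we simply cease to call $A$ open.

Extend this arc, within the copy and within its edge, to a maximal arc $u$. At least one end of $u$ is a corner inside the copy, so the edge does not meet $E$. The opposite corner is therefore a joint or lies inside an open atom. By Lemma~\ref{lem:local}(a), the arc glued to $u$, extended by a letter at each end, lies in one of finitely many words $V$ of size $O(\lambda)$. At each end of $u$, either $A$ ends or the two boundaries diverge. Hence $u$ is a long match between $A$ and $\bar V$.

By Lemma~\ref{lem:overlap}, either $u$ is one of finitely many arcs of $A$, or it lies in maximal runs $Q$ of $A$ and $Q'$ of $\bar V$. In the second case each end of $u$ is an end of $Q$ or of $Q'$. An end of $Q'$ determines a position in $Q$ modulo the period. So, over all remaining copies, the ends of the arcs $u$ lie in a finite set of points of $A$, together with finitely many residue classes in each maximal run.

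\emph{Refining $A$.} We parse $A$ so that all these points are joints. Cut at the finite set and at the ends of the maximal runs. No point lies in three maximal runs. Where two overlap, cut also at the finitely many listed points of the one with the longer period. Each resulting part has inside it listed points of at most one run. If it has any, write the part as $c^Mc'$, where $c$ is a period of that run and $c'$ is a prefix of $c$, and cut $c$ and $c'$ at the listed residues. When $M<2$ we just make the finitely many cuts.

A copy of a new atom with a corner inside it does not overlap $u$. It therefore overlaps fewer big pieces than the copy of $A$ containing it. We declare the new atoms open, with rank one less than that of $A$.
\end{proof}

\section{Cancelling rows}\label{sec:cancel}

The set $E$ of Proposition~\ref{prop:parse} consists of few arcs, but a positive fraction of all tiles may stand on them. We now show that these arcs cancel one another. Throughout, good means $(i+1)$-good.

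If $i+1<s$, call an atom or base \emph{essential} if its size is infinite. Let $t$ be the least size of an essential atom or base, or any infinite number if there is none. A word is \emph{light} if it or its reverse is a factor of an inessential atom, or is $c$-periodic for an inessential base $c$.

If $i+1=s$, cut the atoms of finite length into letters, so that the good points are the joints. In this case call all atoms and bases essential, call only the empty word light, and put $t=1$.

An edge is \emph{heavy} if its size is at least $t$. \emph{Discard} every side that meets $E$, and both sides of every heavy edge that meets $E$. The other sides are \emph{kept}. Let $\Xi$ be the union of the discarded sides that are not heavy. By Lemma~\ref{lem:few}:
\begin{itemize}
\item only $o(N)$ heavy edges are discarded;
\item $\Xi$ consists of $o(N)$ arcs of total size $o(tN)$, and is empty if $i+1=s$;
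\item the kept sides form whole tile boundaries, together with $o(N)$ maximal arcs, which we call \emph{chains}.
\end{itemize}
Kept sides have good ends and contain no breaks. A kept side that is not heavy contains no copy of an essential atom or base. So all its points are good, and it is a finite product of light words.

\subsection{A balance equation}

Choose one representative from each class of essential bases under cyclic permutation and reversal. No base is a cyclic permutation of its own reverse, because no nontrivial element of a free group is conjugate to its inverse. A \emph{vector} is a formal combination of the essential atoms and these representatives, with coefficients in ${}^*\Z$.

The prefix of a parsed word that ends at a good point $x$ is a finite product of atoms, powers of bases, and a light word. Here we expand a copy of a base only when $x$ is inside it. Let $[x]$ be the vector that counts the essential atoms in this product and adds up the exponents of the essential bases, with a minus sign for reversed bases. Define $[w_\sigma]$ in the same way. An arc from $x$ to $x'$ receives the vector $[x']-[x]$, plus $[w_\sigma]$ if it passes the starting point of $w_\sigma$. These vectors add exactly when arcs are joined.

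To each kept heavy edge assign the sum of the vectors of its two sides. To each kept side that is not heavy assign its own vector. Call the resulting vectors \emph{relations}. Put $W=\sum_\sigma[w_\sigma]$, and let $Z$ be the sum of $[w_\sigma]$ over the tiles with a discarded side, minus the sum of the vectors of the chains.

\begin{lemma}\label{lem:balance}
There are only finitely many distinct relations $\rho_1,\dots,\rho_r$. For some finite $q\ge1$ and integers $y_f=o(N)$,
\[
qZ=\sum_f y_f\rho_f .
\]
Moreover, every ${}^*\mathbb Q$-linear dependence among $W,\rho_1,\dots,\rho_r$ is a combination of dependences with standard integer coefficients.
\end{lemma}

\begin{proof}
For a representative $c$, let $\varphi_c(u)$ be the number of occurrences of $c^2$ in $u$, minus the number of occurrences of $\bar c^{\,2}$. Since $c$ is primitive, occurrences of $c^2$ start at least $\ell(c)$ apart. So cutting a word changes $\varphi_c$ by at most $4$. Also $\varphi_c(\bar u)=-\varphi_c(u)$. By the theorem of Fine and Wilf, $\varphi_c$ vanishes on light words.

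Extend $\varphi_c$ linearly to vectors, giving a representative $d$ the net count per period in $\cdots ddd\cdots$. This count is $1$ when $d=c$, and $0$ when $d\ne c$ and $\ell(d)\le\ell(c)$. Hence the map $\Phi$ that sends a vector to its atom coefficients and its values under all the $\varphi_c$ is injective.

The vector of an arc has bounded atom coefficients, and $\varphi_c$ takes the same value on it as on the arc, up to a bounded error. It follows that $\Phi(\rho)$ is bounded for every relation $\rho$. So there are finitely many relations, and their images under $\Phi$ are standard integer vectors.

Summing over all kept sides gives
\begin{equation}\label{eq:Z}
Z=\frac Nm\,W-\sum_f x_f\rho_f ,
\end{equation}
where $x_f=O(N)$ is the number of times $\rho_f$ occurs.

We claim that $\Phi(Z)=o(N)$. For the atom coefficients, this holds because $Z$ is defined by $o(N)$ tiles and chains. The boundaries of those tiles consist of the chains, the discarded heavy sides and $\Xi$, and the heavy sides cancel in pairs. Thus $\varphi_c(Z)=\varphi_c(\Xi)+o(N)$. Since $|c|\ge t$ and $\Xi$ has total size $o(tN)$, we have $\varphi_c(\Xi)=o(N)$, proving the claim.

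Now apply $\Phi$ to \eqref{eq:Z} and divide by $N$. The integer vector $\Phi(W)$ is finite, hence standard. Taking standard parts shows that it lies in the real span of the $\Phi(\rho_f)$, and therefore in their rational span. By \eqref{eq:Z}, $\Phi(Z)$ lies in their ${}^*\mathbb Q$-span. Express it in a basis chosen among the $\Phi(\rho_f)$. The coefficients are $o(N)$ and have a finite common denominator, as required. The last statement holds because $\Phi(W)$ and the $\Phi(\rho_f)$ are standard.
\end{proof}

\subsection{The surgery}

\begin{proposition}\label{prop:step}
If $i+1<s$, then $(S_i)$ implies $(S_{i+1})$.
\end{proposition}

\begin{proof}
A family of words can be \emph{paired with $n$ cuts} if cutting it at $n$ points gives pieces that can be matched in reverse pairs. Call two families of $o(N)$ words \emph{equivalent} if the first, together with the reverses of the second, can be paired with $o(N)$ cuts. This relation is transitive: follow trails through the middle family, and note that each cut projects to at most four cuts.

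A vector determines a family of words, with the indicated number of copies of each atom or its reverse, and one power of each representative. The union of the families of $o(N)$ vectors with bounded atom coefficients is equivalent to the family of their sum. By construction, the family of each $\rho_f$, together with finitely many light words, can be paired with finitely many cuts.

Replace the gluing by $q$ disjoint copies of itself, so that $Z=\sum y_f\rho_f$. The discarded heavy sides cancel in pairs, so $\Xi$ is equivalent to the family of $Z$ together with $o(N)$ light words. Since $y_f=o(N)$, it is equivalent to a family of light words alone. Consequently $\Xi$ can be cut into $o(N)$ arcs, some of which form pairs with reverse labels, while the rest have light labels.

Reroute along these pairs. The new gluing is tame by Lemma~\ref{lem:reroute}. Heavy edges stay glued as before. So every corner is now of one of the following kinds.
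\begin{itemize}
\item It is a corner of a kept heavy edge, or lies on a kept side that is not heavy. Then it is good.
\item It is one of the $o(N)$ ends of the discarded heavy sides and of the arcs of $\Xi$.
\item It lies inside an arc of $\Xi$ with a light label.
\end{itemize}
The light arcs that come from inessential atoms form an $(i+1)$-negligible set. Any other light arc is $c$-periodic, where $c$ or $\bar c$ is an inessential base. Put breaks at its ends, and identify it with a factor of a new parsed word $c^{2p}$ whose base is a single atom. All its points are then good. This proves $(S_{i+1})$.
\end{proof}

\section{From one gluing to a family of tiles}\label{sec:family}

By induction $(S_{s-1})$ holds. Apply Proposition~\ref{prop:parse} once more, and use the notation of Section~\ref{sec:cancel} with $i+1=s$. All edges are now heavy, and all but $o(N)$ are kept. A kept edge contains no break, its corners are joints, and its sides diverge at both ends. We turn this description into a criterion.

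\subsection{The forms of edges}

A joint $x$ has an \emph{index} for each power containing it in its interior, namely the number of complete periods before it. Its prefix is
\[
P(x)=a_0c_1^{n_1}a_1\cdots c_d^{n_d}a_d ,
\]
where the $n_j$ are its indices and the $a_j$ are products of atoms and whole powers. Apart from the values of the indices, there are finitely many such expressions.

A side from $x$ to $x'$ has label $P(x)^{-1}P(x')$, with $w_\sigma$ inserted in the middle if it passes the starting point. Suppose that at some level the side stays inside one copy of the base. Then the indices $n,n'$ of its ends at that level are equal, and the corresponding factors cancel. What remains is a product of atoms, whole powers, and \emph{partial powers}. The exponent of a partial power of $c^M$ is
\[
M-n-\epsilon,\qquad n',\qquad\text{or}\qquad n'-n-\epsilon,
\]
with $\epsilon\in\{0,1\}$. Call these exponents, and the vanishing differences $n'-n$, the \emph{quantities} of the side. Each index of each end occurs in exactly one quantity. The rewriting is a formal identity in the free group, valid for any indices that make those differences vanish.

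A partial power $c^j$ is \emph{free} if $j\ge2$ and the whole side is $c$-periodic.

\begin{lemma}\label{lem:forms}
On kept edges, the exponents of the partial powers that are not free take finitely many values.
\end{lemma}

\begin{proof}
Let $c^j$ be such a partial power, with $j\ge2$. It comes from a power that contains a corner $x$ of the side. Let $Q$ be the maximal $c$-periodic factor containing this power, and $Q'$ the corresponding maximal $\bar c$-periodic factor across the edge. Both contain joints.

The side is not $c$-periodic, so $Q$ and $Q'$ end together at a point inside the edge. The boundaries diverge at $x$, so one of them also ends there. The distance from $x$ to their common end is therefore $\ell(Q)$ or $\ell(Q')$. By Lemma~\ref{lem:local}(b) there are finitely many possibilities for $Q$, up to shifts, and for this distance. Together they determine $j$.
\end{proof}

The kept edges thus have finitely many \emph{forms}, where a form records the expressions for both sides and the values of all quantities except the free exponents. By the theorem of Fine and Wilf, all free powers on an edge have the same period. Comparing lengths shows that the sum of the free exponents on one side, minus the sum on the other, is a number $\Delta$ determined by the form.

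For each form, finitely many identities guarantee that its two sides agree. Read both sides in the same direction. If there are no free powers, take the identity between them. Otherwise write them as
\[
u_0c_1^{j_1}u_1\cdots c_a^{j_a}u_a
\qquad\text{and}\qquad
v_0d_1^{h_1}v_1\cdots d_b^{h_b}v_b ,
\]
displaying the free powers. All the elements
\[
(u_0\cdots u_{e-1})\,c_e\,(u_0\cdots u_{e-1})^{-1}
\qquad\text{and}\qquad
(v_0\cdots v_{e-1})\,d_e\,(v_0\cdots v_{e-1})^{-1}
\]
equal the first period $\gamma$ of the edge, and $\gamma^\Delta u_0\cdots u_a=v_0\cdots v_b$. These identities do not involve the free exponents. They imply that the two sides agree whenever $\sum j_e-\sum h_e=\Delta$.

\subsection{The criterion}

The \emph{constants} are the exponents of the powers in the parsings, the exponents in Lemma~\ref{lem:forms}, and the numbers $\Delta$. There are finitely many, and all lie in $[-2p,2p]$. Introduce an integer variable for each constant and a word variable for each atom. Let $H_\sigma$ be the expression given by the parsing of $w_\sigma$. Impose:
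\begin{enumerate}
\item the identities above, for every form;
\item that each base is conjugate to its representative or to the inverse of it, as in $T$, using one more word variable for the conjugator;
\item a finite generating set of the $\Z$-linear relations among the constants and $1$;
\item the parity of each constant.
\end{enumerate}
This is a standard criterion, and $T$ satisfies it. The next proposition therefore completes the proof of Proposition~\ref{prop:main}, and of Theorem~\ref{thm:main}.

\begin{proposition}
The criterion is sufficient.
\end{proposition}

\begin{proof}
Let $\widetilde T$ be a standard polyform satisfying it. We mark values in its solution with a tilde. By condition 3, replacing the constants by their new values is a homomorphism from the group generated by the constants and $1$ to $\Z$. In particular $\widetilde W$ and $\widetilde\rho_f$ are well defined. We relabel our gluing to obtain a gluing of copies of $\widetilde T$.

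\emph{Choosing new indices.} Treat the indices at the corners of kept sides as unknown integers. For each kept edge, require every quantity other than a free exponent to have its prescribed value, and require the free exponents to have signed sum $\Delta$. A corner ends two sides, so each unknown has at most two occurrences in this system, with coefficients $\pm1$. The original indices are a solution.

Now replace the constants by their new values. Regard the equations as the vertices of a graph, joined by shared unknowns. In each component, use a spanning tree to solve all equations but one for the unknowns on the tree. The last equation becomes
\[
\sum_j a_jz_j=b,\qquad a_j\in\{0,\pm1,\pm2\},
\]
where the $z_j$ are the remaining unknowns and $b$ is a signed sum of the right-hand sides. Its solvability is automatic, or means that $b$ is even, or means that $b=0$.

In a finite component, conditions 3 and 4 show that it is still solvable. The unsolvable components form an internal set of infinite components, and there are $O(N)$ equations, so they number $o(N)$. For each, discard the edge that gives its last equation. We then have new indices that satisfy the equations of all edges still kept. Some exponents may be negative, which does no harm.

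The extra discards change each $x_f$ in \eqref{eq:Z} by $o(N)$. So we still have
\[
\frac Nm\,W-\sum_f x_f\rho_f=\sum_f\eta_f\rho_f,\qquad \eta_f=o(N).
\]
By the last statement of Lemma~\ref{lem:balance} and condition 3, the same equation holds for $\widetilde W$ and the $\widetilde\rho_f$. These are standard vectors, and so
\begin{equation}\label{eq:newZ}
\frac Nm\,\widetilde W-\sum_f x_f\widetilde\rho_f=o(N).
\end{equation}

\emph{Building the faces.} Label each kept side by its expression, evaluated with the new atoms, constants and indices. By condition 1, the two sides of a kept edge are inverse elements of the free group. Spell them by nonempty reverse words, and keep them glued. The free exponents enter the vector of an edge only through their signed sum, so an edge with relation $\rho_f$ now has vector $\widetilde\rho_f$.

If all sides of a tile are kept, their product is conjugate to $\widetilde H_\sigma$. On every other tile, delete the discarded sides, insert after each chain a word inverse to its product, and insert $\widetilde H_\sigma$ once, after one of those words if there are any. Every face is now conjugate to a boundary word of $\widetilde T$.

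\emph{Gluing the inserted words.} There are $o(N)$ inserted words. The product along a chain telescopes to an expression in the prefixes of its two ends. By condition 2, each inserted word can therefore be spelled as a bounded product of letters and powers of the new representatives, which are standard words. The total exponent of each representative is its coefficient in \eqref{eq:newZ}, which is $o(N)$.

Glue positive powers to negative ones, using $o(N)$ cuts. Only $o(N)$ letters remain, and by \eqref{eq:letters} they can be matched one at a time.

The resulting gluing has $N$ faces. Its one-dimensional cells are the kept edges and $o(N)$ others. Every old vertex whose edges were all kept is still a vertex, and only $o(N)$ old vertices are not of this kind. Hence $-\chi\le o(N)$. By Lemma~\ref{lem:switch}(b), the same bound holds for a gluing of $N$ copies of $\widetilde T$. By transfer, for every standard $\varepsilon>0$ there is a standard gluing of copies of $\widetilde T$ with $-\chi$ at most $\varepsilon$ times the number of tiles. Lemma~\ref{lem:CGG} shows that $\widetilde T$ tiles the plane.
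\end{proof}

\section{Conclusion}

For each $k$, the $k$-solid polyforms that tile the plane fall into finitely many families defined by word equations. The aperiodic ones are included, although the proof never has to find their tilings. The reason that one tile behaves differently from two appears in Lemma~\ref{lem:balance}: the rare tiles that are read have the same boundary as the common tiles that read them.

Several questions remain.

\begin{itemize}
\item Does one finite list of criteria serve for all polyforms? We conjecture that it does. Solidity enters only through Lemma~\ref{lem:geom}, but a substitute will need a new idea, since arbitrarily many disjoint translates of a disk can touch one more~\cite{ChL}. Thin curved strips and spirals are the natural test cases.

\item Can the list be computed from $k$? That alone would make the problem decidable for all polyforms.

\item Does the theorem hold for polygons that may appear in infinitely many orientations? Our number of levels depends on the number of orientations.

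\item What can be said about Heesch numbers and isohedral numbers? Theorem~\ref{thm:main}(b) bounds finite Heesch numbers of $k$-solid polyforms, for aligned patches, only by $O(p^2)$. It gives no bound on isohedral numbers, because rerouting creates cone points and so does not preserve periodic tilings.
\end{itemize}

\end{document}
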